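\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\setlist[enumerate]{label=$(\alph*)$}

\begin{document}

\title[Families of pseudoconvex domains]{Smooth and real analytic equivalence of families of pseudoconvex domains}
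\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two smooth or real analytic families of strongly pseudoconvex domains, biholomorphic for each value of the parameter, are locally equivalent in the same category when the dimension and the number of components of the automorphism group are constant. For smooth families this condition is also necessary, once changes of parameter are allowed. For real analytic families with one parameter no condition is needed. This settles three questions of Gaussier, Gong and Zimmer, who treated smooth families with trivial groups. The smooth result extends to weakly pseudoconvex domains of finite type with compact automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the passage from pointwise equivalence to equivalence with parameters. For compact complex manifolds the model result is the theorem of Fischer and Grauert~\cite{FG}; see Meersseman~\cite{Me} for pairs of families and for the difficulties of the differentiable case. For domains the problem was raised by Bertrand and Gong~\cite{BG}.

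\begin{question}\label{q:main}
Let $\{\Omega_t\}$ and $\{\hat\Omega_t\}$ be regular families of domains such that $\Omega_t$ is biholomorphic to $\hat\Omega_t$ for every $t$. When can the biholomorphisms be chosen to be equally regular in $t$?
\end{question}

Throughout, $r\in\{\infty,\omega\}$, where $C^\omega$ means real analytic, and $\Tc$ is a connected $C^r$ manifold.

\begin{definition}
A family $\{\Omega_t\}_{t\in\Tc}$ of bounded domains in $\Cb^d$ is of class $C^r$ if, locally in $t$, we have $\Omega_t=\{\rho(\cdot,t)<0\}$ for a smooth function $\rho(z,t)$ which is positive for $z$ outside a fixed ball, and which is $C^r$ with $d_z\rho\ne0$ near its zero set. Two families are \emph{pointwise equivalent} if $\Omega_t$ and $\hat\Omega_t$ are biholomorphic for each $t$. They are \emph{$C^r$ equivalent} if there are biholomorphisms $F_t:\Omega_t\to\hat\Omega_t$ such that $(z,t)\mapsto F_t(z)$ is $C^r$.
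\end{definition}

Gaussier and Gong~\cite{GG} treated planar domains, gave counterexamples in every dimension, and proved that $F_t$ is continuous in $t$ for strongly pseudoconvex domains with trivial automorphism group. In the latter setting Gaussier, Gong and Zimmer~\cite[Theorem 1.3]{GGZ} proved that $F_t$ is smooth. (Their notion of smooth family agrees with ours, see \cite[Lemma A.1]{GGZ}.) In \cite[Section 7]{GGZ} they ask whether it is enough that the groups $\Aut(\Omega_t)$ be isomorphic, whether their theorem holds in the real analytic category, and whether continuous equivalence implies smooth equivalence. We answer all three questions.

Call the pair consisting of the dimension and the number of components of a Lie group its \emph{size}.

\begin{theorem}\label{thm:main}
Let $\{\Omega_t\}$ and $\{\hat\Omega_t\}$ be pointwise equivalent $C^r$ families of strongly pseudoconvex domains, and suppose that the size of $\Aut(\Omega_t)$ is constant.
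\begin{enumerate}
\item Every biholomorphism $\Omega_{t_0}\to\hat\Omega_{t_0}$ belongs to a $C^r$ family of biholomorphisms defined for $t$ near $t_0$.
\item The families are $C^r$ equivalent over all of $\Tc$ if $\Tc$ is contractible, or if the groups are trivial, or if the domains are biholomorphic to the ball.
\end{enumerate}
\end{theorem}

The smooth families of maps in this paper are smooth up to the boundary, see Lemma~\ref{lem:boundary}. The hypothesis on the size is preserved by changes of parameter. In the smooth category no weaker hypothesis with this property suffices.

\begin{theorem}\label{thm:converse}
Let $\{\Omega_t\}$ be a smooth family of strongly pseudoconvex domains for which the size of $\Aut(\Omega_t)$ is not constant. Then there are a smooth curve $c:(-\epsilon,\epsilon)\to\Tc$ and a smooth family $\{\hat\Omega_s\}$ which is pointwise equivalent to $\{\Omega_{c(s)}\}$, but not smoothly equivalent to it on any neighborhood of $s=0$.
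\end{theorem}

Real analytic families behave better.

\begin{theorem}\label{thm:analytic}
Let $\{\Omega_t\}$ and $\{\hat\Omega_t\}$ be pointwise equivalent real analytic families of strongly pseudoconvex domains. If $\dim\Tc=1$, or if $\dim\Aut(\Omega_t)$ is constant, then they are real analytically equivalent near every point of $\Tc$.
\end{theorem}

Strong pseudoconvexity can be relaxed. A smoothly bounded pseudoconvex domain has \emph{property $(P)$} if for each $N$ there is a smooth function $0\le\lambda\le1$, defined near the boundary, whose complex Hessian is at least $N$. Domains of finite type have this property~\cite{Ca}. A \emph{limit point} of $\Omega$ is a boundary point at which an orbit of $\Aut(\Omega)$ accumulates. There is none exactly when $\Aut(\Omega)$ is compact.

\begin{theorem}\label{thm:weak}
Let $\{\Omega_t\}$ and $\{\hat\Omega_t\}$ be pointwise equivalent smooth families of domains with property $(P)$, and suppose that the size of $\Aut(\Omega_t)$ is constant. If $\Aut(\Omega_{t_0})$ is compact, or if $\Omega_{t_0}$ has finite type and at least two limit points, then every biholomorphism $\Omega_{t_0}\to\hat\Omega_{t_0}$ belongs to a smooth family defined near $t_0$. If all the groups are trivial, or if they are all compact and $\Tc$ is contractible, then the families are smoothly equivalent.
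\end{theorem}

\begin{theorem}\label{thm:continuous}
Consider two smooth families of domains with property $(P)$, or two real analytic families of strongly pseudoconvex domains. Suppose that $\dim\Aut(\Omega_t)$ is constant and that there is a continuous family of biholomorphisms $\Omega_t\to\hat\Omega_t$. Then the families are smoothly, respectively real analytically, equivalent.
\end{theorem}

The next result shows that some hypothesis on $\Tc$ is needed in Theorem~\ref{thm:main}$(b)$, and that the hypotheses on dimension cannot be dropped from Theorems~\ref{thm:analytic} and~\ref{thm:continuous}.

\begin{proposition}\label{prop:examples}
There are pointwise equivalent families of strongly pseudoconvex domains in $\Cb^2$ of each of the following kinds:
\begin{enumerate}
\item real analytic over an annulus, with all automorphism groups isomorphic, and with no continuous family of biholomorphisms;
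\item real analytic over a disc, with no continuous family of biholomorphisms near the center;
\item real analytic over a disc, or smooth over an interval, with a continuous family of biholomorphisms but no $C^1$ family near the center.
\end{enumerate}
\end{proposition}

As in~\cite{GGZ}, we pass to the Bergman metric and work in Riemannian geometry. There we obtain the following.

\begin{theorem}\label{thm:riemannian}
Let $\{g_t\}$ and $\{\hat g_t\}$ be $C^r$ families of complete Riemannian metrics on connected manifolds $M$ and $\hat M$. Suppose that $g_t$ is isometric to $\hat g_t$ for each $t$, and that the isometry group of $g_t$ has constant dimension.
\begin{enumerate}
\item If there is a continuous family of isometries, then there is a $C^r$ family. If the groups are discrete, every continuous family is $C^r$.
\item If $M$ is compact and the groups have constant size, then locally in $t$ every isometry belongs to a $C^r$ family, and there is a global $C^r$ family when $\Tc$ is contractible.
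\end{enumerate}
\end{theorem}

For $r=\infty$, the discrete case of $(a)$ is \cite[Theorem 1.7]{GGZ} under two further assumptions: each $g_t$ is real analytic, and $\pi_1(M)$ is carried by a relatively compact set. The case of trivial groups in $(b)$ is \cite[Theorem 1.6]{GGZ}, proved there with the Ricci flow.

We keep from~\cite{GGZ} the plan of finding finitely many equations for the $1$-jet of an isometry and applying the implicit function theorem. Our equations are different: they say that closed broken geodesics stay closed. Their linearizations detect exactly the global Killing fields, so analyticity is not needed. Transporting Killing fields along paths is a classical idea, see Nomizu~\cite{No}. For jet parametrizations in deformations of real analytic CR manifolds, see~\cite{DJL}.

To apply this to domains we must keep the maps $F_t$ from degenerating, which is done in Theorem~\ref{thm:compact}. Results of this kind are due to Greene and Krantz~\cite{GK} for strongly pseudoconvex domains, and to Greene and Kim~\cite{GKim} for convex domains and for finite type domains in $\Cb^2$. Greene and Kim point out that the convergence of the scaling method is the obstacle in higher dimensions. We avoid scaling and keep only the one-parameter group that it would produce, in the manner of Frankel~\cite{Fra}. Finally, the real analytic results need the real analytic dependence of the Bergman kernel on the domain, which is proved in Appendix~\ref{app:analytic}.

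\section{Preliminaries}

\subsection{Frames and words}

A \emph{$C^r$ family of manifolds} will mean an open subset of $M\times\Tc$ with connected fibers $M_t$, together with complete metrics $g_t$ on $M_t$ which are $C^r$ in $(p,t)$. We treat two cases at once.
\begin{itemize}
\item In the \emph{Riemannian case}, isomorphisms are isometries, frames are orthonormal, and $H=O(n)$ with $n=\dim M$.
\item In the \emph{K\"ahler case}, $M=\Cb^d=\Rb^n$, each $g_t$ is K\"ahler, isomorphisms are holomorphic isometries, frames are unitary, and $H=U(d)$.
\end{itemize}
Let $G_t$ be the automorphism group of $M_t$, let $\Fc_t$ be its frame bundle, and let $\Fc=\bigsqcup_t\Fc_t$, a $C^r$ manifold. The Lie group $G_t$ acts freely on $\Fc_t$, and its orbits are closed submanifolds diffeomorphic to $G_t$ \cite[Chapters I and II]{Ko}.

We view a frame as a linear isometry $u:\Rb^n\to T_pM_t$. A \emph{letter} is a pair $a=(v,h)\in\Rb^n\times H$. The frame $u\cdot a$ is obtained by parallel transport of $u$ for unit time along the geodesic with initial velocity $u(v)$, followed by composition with $h$. A \emph{word} is a finite sequence of letters, acting in succession. Starting from any frame, a word traces a broken geodesic. Put $e=(0,\id)$. We use three facts.
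\begin{enumerate}[label=(W\arabic*)]
\item The map $(u,a)\mapsto u\cdot a$ is $C^r$. Words act transitively on $\Fc_t$, and each word has an inverse word.
\item For $u\in\Fc_t$, the map $a\mapsto u\cdot a\in\Fc_t$ is a local diffeomorphism at $e$.
\item The diffeomorphisms $\Fc_t\to\hat\Fc_t$ commuting with all words are exactly the maps $F_*$ induced by isomorphisms $F:M_t\to\hat M_t$.
\end{enumerate}
For (W3), a diffeomorphism $\Psi$ commuting with the letters $(0,h)$ descends to a diffeomorphism $F$. Commuting with the letters $(v,\id)$ then gives $\Psi(u)=dF\circ u$.

\subsection{The set of isomorphisms}

Consider two families that are isomorphic for each $t$. Choose a local $C^r$ section $u(t)\in\Fc_t$ and put
$$
\Ic_t=\{F_*u(t): F:M_t\to\hat M_t\text{ an isomorphism}\},\qquad \Ic=\bigsqcup_t\Ic_t\subset\hat\Fc .
$$
Then $\Ic_t$ is an orbit of $\hat G_t$, and we identify it with the set of isomorphisms. Any other section has locally the form $u(t)\cdot w\cdot a(t)$ with $a$ of class $C^r$, and this changes $\Ic$ by the $C^r$ diffeomorphism $q\mapsto q\cdot w\cdot a(t)$. So $\Ic$ makes sense over all of $\Tc$.

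\begin{observation}\label{obs}
A frame $q\in\hat\Fc_t$ lies in $\Ic_t$ if and only if $q$ and $u(t)$ are fixed by the same words. A family $F_t$ of isomorphisms is continuous, or $C^r$, if and only if the section $q(t)=(F_t)_*u(t)$ is.
\end{observation}

\begin{proof}
If the same words fix $q$ and $u(t)$, then $u(t)\cdot w\mapsto q\cdot w$ is a well defined bijection commuting with words. It is a diffeomorphism by (W2), so (W3) applies. The converse is clear. Next, $(F_t)_*$ sends $u(t)\cdot w\cdot a$ to $q(t)\cdot w\cdot a$, so by (W2) the family is as regular as $q$. Conversely, $dF_t=\widehat{\exp}^{-1}\circ F_t\circ\exp$ near the origin of a tangent space, so $q$ is as regular as the family.
\end{proof}

We say that $\Ic$ is \emph{proper at $t_0$} if every sequence $q_n\in\Ic_{t_n}$ with $t_n\to t_0$ has a subsequence converging in $\hat\Fc$. It is \emph{weakly proper at $t_0$} if, whenever $t_n\to t_0$ and $Y_n$ is a component of $\Ic_{t_n}$, some choice of $q_n\in Y_n$ has a convergent subsequence.

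\subsection{Bergman kernels}

Let $K_t$ and $\Pi_t$ be the Bergman kernel and projection of $\Omega_t$. The following is proved in the appendices.

\begin{proposition}\label{prop:kernel}\
\begin{enumerate}
\item In a smooth family of domains with property $(P)$, if $f$ is smooth on $\{(z,t):z\in\overline{\Omega_t}\}$, then so is $\Pi_tf(\cdot,t)$. In particular $K_t(z,w)$ is smooth in $(z,w,t)$ for $z\in\overline{\Omega_t}$ and $w\in\Omega_t$.
\item In a real analytic family of strongly pseudoconvex domains, $K_t(z,w)$ is real analytic in $(z,w,t)$ for $z,w\in\Omega_t$.
\end{enumerate}
\end{proposition}

The Bergman metrics are complete~\cite{Oh}. So they form a $C^r$ family in the K\"ahler case above, and the isomorphisms are the biholomorphisms. If $F:\Omega\to\hat\Omega$ is a biholomorphism with complex Jacobian $J_F$, then
\begin{equation}\label{eq:law}
J_F(z)\,\hat K(F(z),\hat w)=K(z,F^{-1}(\hat w))\,\overline{J_{F^{-1}}(\hat w)}.
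\end{equation}
The Bergman projection of a domain with property $(P)$ preserves $C^\infty(\overline\Omega)$. By Bell and Ligocka~\cite{BL}, biholomorphisms between such domains therefore extend to diffeomorphisms of the closures, and for each $\xi\in\overline\Omega$ there are $w_0,\dots,w_d\in\Omega$ with
\begin{equation}\label{eq:BL}
K(\xi,w_0)\ne0,\qquad \det\big(K(\xi,w_j),\ \partial_zK(\xi,w_j)\big)_{0\le j\le d}\neq0 .
\end{equation}
Their argument also works with parameters.

\begin{lemma}\label{lem:boundary}
A smooth family of biholomorphisms between smooth families of domains with property $(P)$ is smooth up to the boundary.
\end{lemma}

\begin{proof}
Fix $\xi\in\partial\Omega_{t_0}$, and choose $\hat w_j$ as in \eqref{eq:BL} at $\hat\xi=F_{t_0}(\xi)$. The maps $\hat\kappa_t=(\hat K_t(\cdot,\hat w_j)/\hat K_t(\cdot,\hat w_0))_{1\le j\le d}$ extend to a smooth family of embeddings of a closed ball $\hat B$ about $\hat\xi$, for $t$ near $t_0$. By \eqref{eq:law}, $\kappa_t=\hat\kappa_t\circ F_t$ is smooth up to the boundary near $(\xi,t_0)$. If $B$ is a small ball about $\xi$ and $t$ is near $t_0$, then $\kappa_t(\Omega_t\cap B)$ misses $\hat\kappa_t(\partial\hat B)$. So the connected set $F_t(\Omega_t\cap B)$ misses $\partial \hat B$, and by interior continuity it meets $\hat B$. Hence $F_t=\hat\kappa_t^{-1}\circ\kappa_t$ on $\Omega_t\cap B$.
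\end{proof}

\section{Families of isometries}\label{sec:iso}

In this section we describe $\Ic$ locally and prove Theorem~\ref{thm:riemannian}. Suppose a word $w$ fixes $u(t_0)$. By (W2) and the implicit function theorem there is a letter $a_w(t)$, of class $C^r$ near $t_0$, with $a_w(t_0)=e$ and $u(t)\cdot w\cdot a_w(t)=u(t)$. Therefore
\begin{equation}\label{eq:loop}
q\cdot w\cdot a_w(t)=q\qquad\text{for all }q\in\Ic_t\text{ and $t$ near }t_0 .
\end{equation}

\begin{lemma}
$\Ic$ is closed in $\hat\Fc$.
\end{lemma}

\begin{proof}
Let $q_n\in\Ic_{t_n}$ converge to $q\in\hat\Fc_{t_0}$. By \eqref{eq:loop}, every word fixing $u(t_0)$ fixes $q$. If $w$ fixes $q$, then (W2) gives $a_n\to e$ with $q_n\cdot w\cdot a_n=q_n$. Then $u(t_n)\cdot w\cdot a_n=u(t_n)$, so $w$ fixes $u(t_0)$. Now use Observation~\ref{obs}.
\end{proof}

\begin{proposition}\label{prop:box}
Let $q_0\in\Ic_{t_0}$ and $m=\dim G_{t_0}$. There is a neighborhood $V\cong\Tc_0\times B\times B'$ of $q_0$ in $\hat\Fc$, with $C^r$ coordinates $(t,x,y)$ and $B$ a ball in $\Rb^m$, such that $\Ic\cap V\subset\{y=0\}$. If $\dim G_t$ is constant, then
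$$
\Ic\cap V=C\times B\times\{0\}
$$
for a relatively closed set $C\subset\Tc_0$.
\end{proposition}

We call such a $V$ a \emph{box}.

\begin{proof}
Let $W\subset T_{q_0}\hat\Fc_{t_0}$ be the space of vectors fixed by the derivative $dw$ of every word $w$ that fixes $q_0$. We claim that $W=T_{q_0}\Ic_{t_0}$. Words fixing $q_0$ fix $\Ic_{t_0}$ pointwise, which gives one inclusion. Conversely, let $\eta\in W$. The formula $X(q_0\cdot w)=dw(\eta)$, with $w$ now an arbitrary word, defines a vector field on $\hat\Fc_{t_0}$ unambiguously. It is smooth by (W2), and it is invariant under all words. Since words act transitively, its integral curves exist for a uniform time, so it is complete. Its flow commutes with words, and so lies in $\hat G_{t_0}$ by (W3). Thus $\eta$ is tangent to the orbit $\Ic_{t_0}$.

By finite dimensionality there are words $w_1,\dots,w_\ell$ fixing $q_0$ with $W=\bigcap_i\ker(dw_i-\id)$. These words also fix $u(t_0)$. In local coordinates on the fibers define
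$$
f(t,q)=\big(q\cdot w_i\cdot a_{w_i}(t)-q\big)_{1\le i\le\ell}.
$$
This $C^r$ map vanishes on $\Ic$ by \eqref{eq:loop}, and its $q$-derivative at $q_0$ has kernel $W$, of dimension $m$. Let $y$ consist of a maximal set of components of $f$ with independent $q$-differentials at $q_0$, and complete $(t,y)$ to a coordinate system. This proves the first assertion. If $\dim G_t=m$, then $\Ic_t\cap V$ is a closed $m$-dimensional submanifold of the ball $\{t\}\times B\times\{0\}$. So it is empty or the whole ball.
\end{proof}

\begin{lemma}\label{lem:components}
Suppose $\dim G_t$ is constant and $t_n\to t_0$. Let $Y_n$ be a component of $\Ic_{t_n}$, and suppose that some $q_n\in Y_n$ converge to a point of a component $Y$ of $\Ic_{t_0}$. Then every point of $Y$ is a limit of points of $Y_n$. Moreover, any sequence $q_n'\in\Ic_{t_n}$ converging to a point of $Y$ lies in $Y_n$ for large $n$.
\end{lemma}

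\begin{proof}
Let $S\subset Y$ be the set of such limits, and let $V$ be a box at a point of $Y$. If $S$ meets $V$, then for large $n$ the component $Y_n$ meets, and hence contains, the connected set $\Ic_{t_n}\cap V=\{t_n\}\times B\times\{0\}$. So $S\supset Y\cap V$. Thus $S$ is open and closed in $Y$, and both assertions follow.
\end{proof}

\begin{theorem}\label{thm:sections}
Suppose $\dim G_t$ is constant.
\begin{enumerate}
\item If $\Ic\to\Tc$ has a continuous section, it has a $C^r$ section. If the groups are discrete, every continuous section is $C^r$.
\item If the groups all have the same finite number of components and $\Ic$ is weakly proper at $t_0$, then every point of $\Ic_{t_0}$ lies on a local $C^r$ section.
\item If the size of $G_t$ is constant, $\Ic$ is proper at every point, and $\Tc$ is contractible, then there is a global $C^r$ section.
\end{enumerate}
\end{theorem}

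\begin{proof}
Let $\Ic^\circ$ be the set of points of $\Ic$ having a box with $C=\Tc_0$. It is a $C^r$ manifold, and the projection $\pi:\Ic^\circ\to\Tc$ is a submersion.

$(a)$ A continuous section takes values in $\Ic^\circ$. In the discrete case $\pi$ is a local $C^r$ diffeomorphism, so the section is $C^r$. In general, a continuous section of a submersion can be approximated by a smooth one. If $r=\omega$, approximate this in the Whitney $C^1$ topology by a real analytic map $\sigma:\Tc\to\Ic^\circ$, using the theorems of Whitney and Grauert \cite[Section 2.5]{Hi}. Then $\pi\circ\sigma$ is a diffeomorphism, and $\sigma\circ(\pi\circ\sigma)^{-1}$ is a real analytic section.

$(b)$ Take a box at $q_0\in\Ic_{t_0}$ and suppose that $t_n\to t_0$ with $t_n\notin C$. After passing to a subsequence, each of the finitely many components of $\Ic_{t_n}$ contains a convergent sequence. By Lemma~\ref{lem:components} the limits lie in distinct components of $\Ic_{t_0}$, and so by counting they exhaust these components. By the lemma again, $q_0$ is a limit of points of $\Ic_{t_n}$. Hence $t_n\in C$ for large $n$, a contradiction. So $q_0\in\Ic^\circ$.

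$(c)$ The groups are compact, and $\Ic=\Ic^\circ$ by $(b)$. By Ehresmann's theorem $\pi$ is a fiber bundle. It has a continuous section, and $(a)$ applies.
\end{proof}

Theorem~\ref{thm:riemannian} follows from Theorem~\ref{thm:sections} and Observation~\ref{obs}, because $\hat\Fc\to\Tc$ is proper when $M$ is compact.

\section{Real analytic families}

In this section $r=\omega$. We assume that for each $t_0$ there are finitely many loops in $M_{t_0}$ which generate $\pi_1(M_t)$ for all $t$ near $t_0$, and likewise for $\hat M_t$. This holds for smooth families of smoothly bounded domains.

\begin{lemma}\label{lem:variety}
Let $q_0\in\Ic_{t_0}$. There are words $w_1,\dots,w_\ell$ fixing $u(t_0)$ such that, near $q_0$, the set $\Ic$ is defined by finitely many of the following real analytic equations:
\begin{enumerate}[label={\rm(E\arabic*)}]
\item the Taylor coefficients at $0\in\Rb^n$ of $(\widehat{\exp}\circ q)^*\hat g_t$ and $(\exp\circ u(t))^*g_t$ agree;
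\item $q\cdot w_i\cdot a_{w_i}(t)=q$ for $1\le i\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every loop is homotopic to a closed broken geodesic, and this is traced by a word fixing the initial frame. So we can choose the $w_i$ such that, for $t$ near $t_0$, the loops they trace from $u(t_0)$ generate $\pi_1(M_t)$, and those they trace from $q_0$ generate $\pi_1(\hat M_t)$. Points of $\Ic$ near $q_0$ satisfy (E1) and (E2).

Conversely, let $q\in\hat\Fc_t$ be a solution near $q_0$. By (E1) there is a local isometry sending $u(t)$ to $q$. In the K\"ahler case it is holomorphic, since the complex structures are parallel. It extends to a local isometry from the universal cover of $M_t$ to $\hat M_t$ \cite[Section VI.6]{KN}. By (E2) the extension is invariant under generators of the deck group. So it descends to a local isometry $F:M_t\to\hat M_t$, which is a covering by completeness. The image of $\pi_1(M_t)$ contains the loops traced from $q$ by $w_i\cdot a_{w_i}(t)$. These are close to the loops traced from $q_0$, so they generate $\pi_1(\hat M_t)$. Hence $F$ is an isomorphism.

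Finitely many of the equations suffice, because the ring of functions real analytic near a closed cube is Noetherian~\cite{Fr}.
\end{proof}

\begin{proposition}\label{prop:constdim}
If $\dim G_t$ is constant and $\Ic$ is proper at $t_0$, then $\Ic$ has a real analytic section near $t_0$.
\end{proposition}

\begin{proof}
Finitely many boxes cover $\Ic$ over a connected neighborhood $\Tc_0$ of $t_0$. By Lemma~\ref{lem:variety} their sets $C$ are closed analytic subsets of $\Tc_0$. These sets cover $\Tc_0$, so one of them has interior points and equals $\Tc_0$.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $\Tc$ be an interval about $0$. Suppose that $q_n\in\Ic_{t_n}$ converge to $q_0\in\Ic_0$, where $t_n\ne0$. Then $q_0$ lies on a local real analytic section of $\Ic$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:variety} and the curve selection lemma, there is a real analytic curve in $\Ic$ through $q_0$ along which $t$ is not constant. After reparametrizing, and changing the sign of $t$ if necessary, we have $t=s^k$. This gives a real analytic family of isomorphisms $F_s:M_{s^k}\to\hat M_{s^k}$. The task is to remove the ramification.

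Identify $\hat M_0$ with $M_0$ by $F_0$. Let $\tau$ denote the metric, together with the complex structure in the K\"ahler case. Expand $\tau$ and $\hat\tau$ as formal power series in $t=s^k$ whose coefficients are smooth tensor fields on $M_0$. The Taylor series of $F_s^*$ is the identity modulo $s$. So it equals $\exp L_X$, where $X=\sum_{j\ge1}s^jX_j$ is a formal series of real vector fields and $L$ is the Lie derivative. Thus
\begin{equation}\label{eq:formal}
\exp(L_X)\hat\tau=\tau .
\end{equation}
We claim that \eqref{eq:formal} has a real solution involving only powers of $s^k$.

Let $j$ be the least index not divisible by $k$ with $X_j\ne0$. Let $\zeta=e^{2\pi i/k}$. Since $\tau$ and $\hat\tau$ are series in $s^k$, the complex series $X'(s)=X(\zeta s)$ also solves \eqref{eq:formal}. Define $Z$ by the Campbell--Hausdorff formula, $\exp L_Z=\exp(-L_X)\exp(L_{X'})$. Then
$$
\exp(L_Z)\hat\tau=\hat\tau,\qquad Z=(\zeta^j-1)s^jX_j+O(s^{j+1}).
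$$
Taking the logarithm gives $L_Z\hat\tau=0$. As $\hat\tau$ is real, the coefficientwise real part $Z'=\re\big(Z/(\zeta^j-1)\big)$ also satisfies $L_{Z'}\hat\tau=0$, and $Z'=s^jX_j+O(s^{j+1})$. Now replace $\exp L_X$ by $\exp(L_X)\exp(-L_{Z'})$. This preserves \eqref{eq:formal}, removes $X_j$, and leaves the lower terms unchanged. Iterating, we obtain in the $s$-adic limit a real solution $X$ which is a series in $t$.

Fix a compact set $E\subset M_0$ whose interior contains the loops used in (E2). By Borel's lemma, there is a smooth family of compactly supported vector fields whose Taylor series in $t$ equals $X$ on $E$. Let $\psi_t$ be their time one maps. On $E$, the difference $\psi_t^*\hat\tau_t-\tau_t$ is $O(t^\infty)$ with all derivatives. So the Gram--Schmidt process turns $(\psi_t)_*u(t)$ into a frame $q(t)\in\hat\Fc_t$ at distance $O(t^\infty)$, with $q(0)=q_0$. Geodesics and parallel transport depend smoothly on the metric, so $q(t)$ satisfies each equation in (E1) and (E2) up to $O(t^\infty)$. The Taylor series of $q$ is thus a formal solution of a finite real analytic system defining $\Ic$. By Artin's approximation theorem~\cite{Ar}, this system has a convergent solution with the same constant term.
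\end{proof}

\section{Compactness of families of biholomorphisms}

In this section both families are smooth and consist of domains with property $(P)$. We fix $t_n\to t_0$ and write $\Omega_n=\Omega_{t_n}$ and $\Omega=\Omega_{t_0}$, and similarly for the kernels and for the second family. We fix $p\in\Omega$.

\begin{theorem}\label{thm:compact}
Let $F_n:\Omega_n\to\hat\Omega_n$ be biholomorphisms with $F_n(p)\to\hat\xi\in\partial\hat\Omega$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item There are constants $c_n$ and a point $\xi\in\overline\Omega$ such that $c_nJ_{F_n}$ converges locally uniformly to $k:=K(\cdot,\xi)$, and $k$ has no zeros.
\item Some one-parameter subgroup of $\Aut(\Omega)$ with noncompact closure preserves the form $k\,dz_1\wedge\dots\wedge dz_d$.
\end{enumerate}
In particular, $\Ic$ is proper at $t_0$ if $\Aut(\Omega)$ is compact.
\end{theorem}

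We first need a local version, with parameters, of the theorem of Diederich and Forn\ae ss~\cite{DF}.

\begin{lemma}\label{lem:DF}
Each $\xi\in\partial\Omega$ is the center of a ball $B$ such that, for a suitable smooth family of defining functions $\rho_t$ and all $t$ near $t_0$, the function $-(-\rho_t)^{1/4}$ is plurisubharmonic on $\Omega_t\cap B$. Consequently, a locally uniform limit of holomorphic maps from a connected manifold to $\Omega_n$ either takes values in $\Omega$ or is constant.
\end{lemma}

\begin{proof}
Start with any smooth family of defining functions $\rho$, and put $b=|\partial\rho(v)|/|\rho|$. Pseudoconvexity at the nearest boundary point gives
$$
\sum\rho_{j\bar k}v_j\bar v_k\ge-C|\rho|\,(|v|^2+b|v|)
$$
near $\xi$, with $C$ independent of $t$. Let $\psi=-\log(-\rho)+N|z-\xi|^2$. For $|z-\xi|\le1/N$ we have $|\partial\psi(v)|\le b+|v|$, and so
$$
\sum\psi_{j\bar k}v_j\bar v_k-\tfrac14|\partial\psi(v)|^2\ge\tfrac12b^2-Cb|v|+(N-C-\tfrac12)|v|^2 .
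$$
This is nonnegative for large $N$. Then $-e^{-\psi/4}$ is plurisubharmonic, and $-e^{-\psi}$ is the required defining function.

If a limit map $f$ sends $x$ to $\xi\in\partial\Omega$, then $-(-\rho_{t_0}\circ f)^{1/4}$ is plurisubharmonic near $x$ and has a maximum at $x$. So $f$ maps a neighborhood of $x$ into $\partial\Omega$. Property $(P)$ excludes nonconstant analytic discs in $\partial\Omega$, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We pass to subsequences freely. By Lemma~\ref{lem:DF}, $F_n\to\hat\xi$ locally uniformly on $\Omega$.

\smallskip\noindent\emph{Step 1: The Jacobians.}
By \eqref{eq:BL}, choose $\hat w$ with $\hat K(\hat\xi,\hat w)\ne0$. We may assume that $F_n^{-1}(\hat w)\to\xi\in\overline\Omega$. By \eqref{eq:law} and Proposition~\ref{prop:kernel},
$$
J_{F_n}(z)\big/\,\overline{J_{F_n^{-1}}(\hat w)}\longrightarrow K(z,\xi)/\hat K(\hat\xi,\hat w)
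$$
locally uniformly. The limit is not identically zero by \eqref{eq:BL}, so it has no zeros by Hurwitz's theorem. This proves $(a)$.

\smallskip\noindent\emph{Step 2: Distance to the boundary.}
Let $\hat\rho_n$ be the defining functions given by Lemma~\ref{lem:DF} at $\hat\xi$, and let $E_0\subset\Omega$ be a closed ball. Put
$$
\delta_n=\min_{E_0}(-\hat\rho_n\circ F_n),\qquad \phi_n=-\delta_n^{-1}\,\hat\rho_n\circ F_n .
$$
Then $\delta_n\to0$. On any relatively compact subdomain, $-\phi_n^{1/4}$ is negative and plurisubharmonic for large $n$, and its maximum on $E_0$ is $-1$. By compactness of subharmonic functions \cite[Theorem 4.1.9]{Ho}, these functions converge in $L^1_{\rm loc}$ to a subharmonic function, which is negative by the maximum principle. Together with Hartogs' lemma, this gives for each compact $E\subset\Omega$ positive constants with
\begin{equation}\label{eq:harnack}
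\phi_n\ge c_E\ \text{ on }E,\qquad\int_E\phi_n^{1/4}\le C_E\qquad(n\text{ large}).
\end{equation}

\smallskip\noindent\emph{Step 3: A semigroup.}
Choose the inward normal vector $\nu$ at $\hat\xi$ with $d\hat\rho_{t_0}(s\nu)=-\re s$ for $s\in\Cb$. Uniformly for $z\in E$ and bounded $s$,
\begin{equation}\label{eq:shift}
-\delta_n^{-1}\hat\rho_n\big(F_n(z)+s\delta_n\nu\big)=\phi_n(z)+\re s+o(1).
\end{equation}
So for $z\in E$, bounded $s$ with $\re s>-c_E/2$, and large $n$, we can define
$$
\tau_n^s(z)=F_n^{-1}\big(F_n(z)+s\delta_n\nu\big).
$$
By Montel's theorem these maps converge to a holomorphic map $(z,s)\mapsto\tau^s(z)$ on a connected neighborhood of $\Omega\times\{\re s\ge0\}$. Since $\tau^0=\id$, Lemma~\ref{lem:DF} shows that it takes values in $\Omega$. We have $\tau_n^s\circ\tau_n^{s'}=\tau_n^{s+s'}$ and $(J_{F_n}\circ\tau_n^s)J_{\tau_n^s}=J_{F_n}$. In the limit, for $\re s,\re s'\ge0$,
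$$
\tau^s\circ\tau^{s'}=\tau^{s+s'},\qquad(k\circ\tau^s)\,J_{\tau^s}=k .
$$
Thus $\{\tau^{iy}\}_{y\in\Rb}$ is a one-parameter group of automorphisms preserving $k\,dz$.

\smallskip\noindent\emph{Step 4: Noncompactness.}
Suppose this group has compact closure. Let $h<0$ be a bounded continuous plurisubharmonic exhaustion function of $\Omega$~\cite{DF}. There is $c>0$ with $h(\tau^{iy}(z))\le-c$ for all $z\in E_0$ and $y\in\Rb$. By the maximum principle for bounded subharmonic functions on a half-plane, $\tau^s(E_0)\subset\{h\le-c\}$ whenever $\re s\ge0$. Since $k$ has no zeros, $|J_{\tau^s}|\ge2c'>0$ on $E_0$, with $c'$ independent of $s$.

Let $E=\{h\le-c/2\}$ and fix $s>0$. For large $n$, the injective map $\tau_n^s$ sends $E_0$ into $E$, and on $E_0$ we have $|J_{\tau^s_n}|\ge c'$ and, by \eqref{eq:shift}, $\phi_n\circ\tau_n^s\ge s$. Hence
$$
C_E\ge\int_E\phi_n^{1/4}\ge(c')^2s^{1/4}\operatorname{vol}(E_0).
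$$
This is false for large $s$, which proves $(b)$.

Finally, if $\Aut(\Omega)$ is compact, then for any $F_n$ the points $F_n(p)$ stay in a compact subset of $\hat\Omega$. So the corresponding frames stay in a compact subset of $\hat\Fc$.
\end{proof}

For noncompact groups we use three facts about a pseudoconvex domain $\Omega$ of finite type, with set of limit points $\Lambda$.
\begin{itemize}
\item $K$ is smooth on $\overline\Omega\times\overline\Omega$ away from the boundary diagonal~\cite{Be1}.
\item If $g_m\in\Aut(\Omega)$, $g_m(p)\to x\in\partial\Omega$ and $g_m^{-1}(p)\to y\in\partial\Omega$, then $g_m\to x$ on $\overline\Omega\setminus\{y\}$~\cite{Be2}.
\item If $\Lambda$ has at least two points, then $\Aut(\Omega)$ has finitely many components, and there is a diffeomorphism from $\Lambda$ to a sphere $\partial\mathbb B^j$ under which a connected subgroup of $\Aut(\Omega)$ acts as $\Aut(\mathbb B^j)$ (Zimmer~\cite{Zi}).
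\end{itemize}

\begin{proposition}\label{prop:twopoints}
If $\dim\Aut(\Omega_t)$ is constant, and $\Omega$ has finite type and at least two limit points, then $\Ic$ is weakly proper at $t_0$.
\end{proposition}

\begin{proof}
We have $|J_F(p)|^2\hat K_n(F(p),F(p))=K_n(p,p)$, and $\hat K_n(x,x)\to\infty$ at the boundary. So each component $Y_n$ of $\Ic_{t_n}$ contains a map $F_n$ maximizing $|J_F(p)|$ on $Y_n$. Suppose that $F_n(p)$ accumulates at the boundary, and take $\xi$ and $k$ from Theorem~\ref{thm:compact}. By Lemma~\ref{lem:components}, applied to the first family and itself, each $g$ in the identity component of $\Aut(\Omega)$ is a limit of elements $g_n$ of the identity component of $\Aut(\Omega_n)$. Comparing $F_n\circ g_n$ with $F_n$ gives
\begin{equation}\label{eq:max}
|k(g(p))J_g(p)|\le|k(p)| .
\end{equation}

If automorphisms $g_m$ satisfy $g_m(p)\to x\in\partial\Omega\setminus\{\xi\}$, then $k(g_m(p))$ is bounded and $J_{g_m}(p)\to0$, so the product tends to $0$. In view of Theorem~\ref{thm:compact}$(b)$, this forces $\xi\in\Lambda$. Choose $g$ in the identity component acting on $\Lambda$ as a hyperbolic element with repelling point $\xi$. By the second fact, $g^m(p)$ tends to the attracting point. Since $g$ fixes $\xi$, \eqref{eq:law} gives $(k\circ g)J_g=\lambda k$ for a constant $\lambda$. By the first sentence of this paragraph $\lambda^m\to0$. So $|\lambda|<1$, and $g^{-1}$ violates \eqref{eq:max}.
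\end{proof}

\section{Families of biholomorphisms}

Theorem~\ref{thm:continuous} is Theorem~\ref{thm:sections}$(a)$ for the Bergman metrics. Theorem~\ref{thm:weak} follows from Theorem~\ref{thm:sections}, Theorem~\ref{thm:compact} and Proposition~\ref{prop:twopoints}. When the groups are trivial, the local families patch together by uniqueness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all the groups are compact, we argue in the same way, with Proposition~\ref{prop:kernel}$(b)$ when $r=\omega$. Otherwise some $\Omega_t$ is biholomorphic to the ball, by the theorem of Wong and Rosay~\cite{Wo,Ro}. Then $\dim G_t=d^2+2d=\dim\Fc_t$ for every $t$. So $G_t$ is transitive on the connected manifold $\Fc_t$, every $\Omega_t$ is a ball, and $\Ic=\hat\Fc$. This gives $(a)$.

For $(b)$, the two total spaces are fiber bundles over $\Tc$ with contractible fibers, so they have continuous sections $p(t)$ and $\hat p(t)$. At these points apply the Gram--Schmidt process to the standard basis of $\Cb^d$. The biholomorphisms matching the resulting frames form a continuous family, and Theorem~\ref{thm:sections}$(a)$ applies.
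\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
If $\dim\Aut(\Omega_t)$ is constant, then as above either $\Ic=\hat\Fc$ or all the groups are compact. In the second case use Theorem~\ref{thm:compact} and Proposition~\ref{prop:constdim}.

Now let $\Tc$ be an interval and $t_0=0$. By Proposition~\ref{prop:curve}, it suffices to find a convergent sequence $q_n\in\Ic_{t_n}$ with $0\ne t_n\to0$. Theorem~\ref{thm:compact} provides one unless $\Omega_0$ is a ball. There is also one if $\Omega_{t_n}$ is a ball along some such sequence, since then $\Ic_{t_n}=\hat\Fc_{t_n}$. So assume that $\Omega_0$ is a ball and that $\Omega_t$ is not, for small $t\ne0$. Then $d\ge2$.

Let $\theta_t=i\db\rho_t|_{\partial\Omega_t}$. Let $N_t$ be the squared norm, with respect to $\theta_t$, of the Chern--Moser tensor if $d\ge3$ and of the Cartan tensor if $d=2$~\cite{CM}. Put $\alpha=d/2$ in the first case and $\alpha=1/2$ in the second. The measure
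$$
N_t^\alpha\,|\theta_t\wedge(d\theta_t)^{d-1}|
$$
does not depend on the contact form, so it is a CR invariant. It is nonzero for small $t\neq0$. Otherwise $\partial\Omega_t$ would be compact, simply connected and spherical, hence CR equivalent to the sphere~\cite{BS}, and $\Omega_t$ would be a ball. Let $\mu_t$ be the probability measure proportional to it.

The function $N_t$ is a local expression in derivatives of $\rho_t$, and it is real analytic jointly in $t$ and the boundary point. After identifying the boundaries real analytically, we can write $N_t=t^\ell\tilde N_t$ with $\tilde N$ real analytic and $\tilde N_0\not\equiv0$. The power of $t$ cancels in the normalization. So the density of $\mu_t$ with respect to surface measure is bounded uniformly in $t$, and the same holds for $\hat\mu_t$.

Let $F_n:\Omega_{t_n}\to\hat\Omega_{t_n}$ be biholomorphisms with $0\ne t_n\to0$, and suppose that $F_n(p)\to\hat\xi\in\partial\hat\Omega_0$. Choose a defining function $\hat\rho$ of $\hat\Omega_0$ and $\epsilon>0$ so that $\psi(x)=\hat\rho(x)-\epsilon|x-\hat\xi|^2$ is plurisubharmonic near $\overline{\hat\Omega_0}$. If $\omega_n$ is the harmonic measure of $\Omega_{t_n}$ at $p$, then
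$$
o(1)=\psi(F_n(p))\le\int\psi\circ F_n\,d\omega_n\le o(1)-\epsilon\int|F_n-\hat\xi|^2\,d\omega_n .
$$
By Hopf's lemma, $\omega_n$ dominates a fixed multiple of surface measure, and hence of $\mu_{t_n}$. Therefore
$$
\int|x-\hat\xi|^2\,d\hat\mu_{t_n}=\int|F_n-\hat\xi|^2\,d\mu_{t_n}\longrightarrow0 .
$$
This is impossible for probability measures with uniformly bounded densities. So $F_n(p)$ stays away from the boundary, and a convergent sequence exists.
\end{proof}

\section{Examples and questions}

\subsection{Proof of Theorem~\ref{thm:converse}}

We twist one half of a flat family by automorphisms of the central domain. This develops the construction of \cite{GG} and \cite[Proposition 7.1]{GGZ}. Assume that no curve and family as in the theorem exist. We show that the size of $G_t=\Aut(\Omega_t)$ is locally constant. Write $\mathfrak g_t$ for its Lie algebra.

Let $t_n\to t_0$. After passing to a rapidly converging subsequence, there is an even smooth curve $c$ with $c(s)-t_0=O(s^\infty)$ in a chart and $c\equiv t_n$ near $s=1/n$.

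Fix $f\in G_{t_0}$ and $X\in\mathfrak g_{t_0}$. By Lemma~\ref{lem:boundary}, $f\circ\exp(sX)$ extends to a smooth family of maps $\gamma_s:\Cb^d\to\Cb^d$. Put $f_s=\Pi_{c(s)}\gamma_s$, componentwise. By Proposition~\ref{prop:kernel}, $f_s$ is smooth up to the boundary. As $\Pi_{t_0}\gamma_s=\gamma_s$ on $\Omega_{t_0}$, the difference $f_s-\gamma_s$ vanishes to infinite order at $s=0$. So for small $s$ the map $f_s$ embeds $\overline{\Omega_{c(s)}}$, holomorphically in the interior. Define
$$
\hat\Omega_s=\begin{cases}f_s(\Omega_{c(s)})&\text{if }s\ge0,\\ \Omega_{c(s)}&\text{if }s\le0.\end{cases}
$$
On each side of $s=0$, the signed distance to $\partial\hat\Omega_s$ agrees to infinite order with the signed distance to $\partial\Omega_{t_0}$. So $\{\hat\Omega_s\}$ is a smooth family. By assumption there is a smooth family of biholomorphisms $F_s:\Omega_{c(s)}\to\hat\Omega_s$ near $s=0$. For $s\ge0$ the maps
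$$
\alpha_s=F_{-s},\qquad\beta_s=F_{-s}\circ F_s^{-1}\circ f_s
$$
lie in $G_{c(s)}$, and $\beta_0=f$. Hence every $f\in G_{t_0}$ is a limit of elements of $G_{t_n}$.

Now take $f=\id$, and let $Z=\dot F_0\circ F_0^{-1}$. At $s=1/n$ the vector fields $\dot\alpha_s\circ\alpha_s^{-1}$ and $\dot\beta_s\circ\beta_s^{-1}$ belong to $\mathfrak g_{t_n}$, because $c$ is locally constant there. They converge to $-Z$ and $X-2Z$. So every $X\in\mathfrak g_{t_0}$ is a limit of elements of $\mathfrak g_{t_n}$, and $\dim G_{t_n}\ge\dim G_{t_0}$ for large $n$. The reverse inequality follows from Proposition~\ref{prop:box} at the identity. Since every sequence $t_n\to t_0$ has such a subsequence, the dimension is constant.

If the domains are balls, the size is constant. Otherwise the groups are compact. By Theorem~\ref{thm:compact}, for large $n$ each component of $G_{t_n}$ then lies near exactly one component of $G_{t_0}$. This correspondence is injective by Lemma~\ref{lem:components}, and surjective because each $f$ is a limit. So the number of components is locally constant too.\qed

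\subsection{Proof of Proposition~\ref{prop:examples}}

For $a\in\Cb$ with $|a|<1/2$, let
$$
Q_a=|z|^4+|z_1|^4+\re(az_1^2\bar z_2^2),\qquad D_a=\{z\in\Cb^2:|z|^2+Q_a(z)<1\}.
$$
The defining function is strictly plurisubharmonic and increases along rays. So these circular domains form a real analytic family of strongly pseudoconvex domains.

\begin{lemma}
The biholomorphisms $D_a\to D_b$ are the maps $(\lambda_1z_1,\lambda_2z_2)$ with $|\lambda_1|=|\lambda_2|=1$ and $a=b(\lambda_1/\lambda_2)^2$.
\end{lemma}

\begin{proof}
The square $m$ of the Minkowski functional of $D_a$ satisfies $m^2=|z|^2m+Q_a$. At $z=(x,1)$ with $x$ real, the discriminant $|z|^4+4Q_a$ equals $9x^4+(10+4\re a)x^2+5$, which has simple roots. So $m$ is not a rational function of the real coordinates.

By Cartan's theorem, a biholomorphism between bounded circular domains that fixes $0$ is linear. If $D_a$ were a ball, $m$ would therefore be a Hermitian form. So $\Aut(D_a)$ is compact. The tangent space at $0$ to the orbit of $0$ is invariant under the rotations $e^{i\theta}$. Hence this orbit is a compact complex submanifold, and so it is finite. Being rotation invariant, it equals $\{0\}$. Thus $0$ is the only fixed point of $\Aut(D_a)$, and every biholomorphism $L:D_a\to D_b$ is linear.

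We then also have $m^2=|Lz|^2m+Q_b\circ L$. Since $m$ is not rational, subtracting the two equations shows that $L$ is unitary and $Q_b\circ L=Q_a$. Applying the Laplacian shows that $L$ preserves $|z_1|^2$, so $L$ is diagonal. The lemma follows.
\end{proof}

Take $\Omega_t=D_{a(t)}$ and $\hat\Omega_t=D_{b(t)}$ with $|a|=|b|$. Any family of biholomorphisms satisfies $(\lambda_1/\lambda_2)^2=a/b$ wherever $b\ne0$.

For $(a)$, let $a=t$ and $b=|t|$ on $\{1/8<|t|<1/4\}\subset\Cb$. All the groups are isomorphic to $S^1\times\mathbb Z/2$, but $t/|t|$ has no continuous square root.

For $(b)$, let $a=t$ and $b=\bar t$ near $0\in\Cb$. Then $a/b$ has no limit at $0$.

For $(c)$, let $a=x^2+y^2+ix^3$ and $b=\bar a$ near $0\in\Rb^2$, or let $a=e^{-1/t^2}$ and $b=ae^{-i|t|}$ near $0\in\Rb$. Then $a/b$ equals $(1+iv)/(1-iv)$ with $v=x^3/(x^2+y^2)$, respectively $e^{i|t|}$. In both cases $a/b$ extends continuously to $0$ with value $1$, and the extension is not differentiable. The choice $\lambda_1=\sqrt{a/b}$, $\lambda_2=1$ gives a continuous family, and no family is $C^1$.\qed

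\subsection{Remaining cases}

Among domains of finite type, Theorem~\ref{thm:weak} omits only those with exactly one limit point. We know of no such domain, but we cannot rule them out. Without property $(P)$ we lose both the regularity of the kernel and the absence of analytic discs in the boundary, and we cannot answer the following.

\begin{question}
Does Theorem~\ref{thm:weak} hold for all smoothly bounded pseudoconvex domains with compact automorphism group?
\end{question}

\appendix

\section{Smooth dependence of the Bergman projection}

Here we prove Proposition~\ref{prop:kernel}$(a)$. For strongly pseudoconvex domains it follows from Hamilton's work, see \cite[Appendix B]{GGZ}. Smooth dependence of the Bergman kernel under uniform compactness estimates was recently obtained by Upadrashta~\cite{Up}. We include the deduction of the form we need from the classical estimates.

Let $Q_t(\alpha,\beta)=(\db\alpha,\db\beta)+(\db^*\alpha,\db^*\beta)$ on $(0,1)$-forms on $\Omega_t$, and let $N_t$ be the $\db$-Neumann operator. By Catlin~\cite{Ca}, property $(P)$ gives for each $\epsilon>0$ an estimate
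$$
\norm\alpha^2\le\epsilon Q_t(\alpha,\alpha)+C_\epsilon\norm\alpha_{-1}^2
$$
on the domain of $Q_t$. For a given $\epsilon$ the proof uses a single function $\lambda$, defined near $\partial\Omega_t$, and the same function serves for nearby parameters. So $C_\epsilon$ is uniform on compact sets of parameters.

By Kohn and Nirenberg~\cite{KoN} (see also \cite[Chapter 4]{St}), $N_t$ preserves forms smooth up to the boundary, and $\norm{N_t\alpha}_k\le C_k\norm\alpha_k$ in Sobolev norms. To prove this estimate one commutes tangential derivatives through $Q_t$, absorbs the errors by the compactness estimate, and recovers normal derivatives from the equation. So $C_k$ depends only on the constants $C_\epsilon$ and on bounds for finitely many derivatives of $\rho_t$ and for $1/|\nabla\rho_t|$ on the boundary. It is therefore locally uniform in $t$.

On forms smooth up to the boundary, consider
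$$
\mathcal L_t\alpha=\big(\Box\alpha,\ \iota_t\alpha,\ \iota_t\db\alpha\big),
$$
where $\Box$ is the formal complex Laplacian and $\iota_t$ is contraction with $\sum_j(\partial\rho_t/\partial z_j)\,\partial/\partial\bar z_j$ along the boundary. The third entry lies in the bundle $\ker\iota_t$. The vanishing of the last two entries is the $\db$-Neumann boundary condition. Arbitrary boundary data are attained by an explicit form $h\,\db\rho_t+\rho_t\beta$: the function $h$ adjusts the second entry, and $\iota_t\db(\rho_t\beta)=|\partial\rho_t|^2\beta$ when $\iota_t\beta=0$. Hence $\mathcal L_t$ is bijective, and the inverses are equicontinuous in the $C^\infty$ topology.

Identify the domains and the bundles smoothly with those at $t_0$. Then $\mathcal L_t$ is a differential operator whose coefficients are smooth in $t$. Let $y_t$ be smooth data. The identity $\mathcal L_t^{-1}-\mathcal L_s^{-1}=\mathcal L_t^{-1}(\mathcal L_s-\mathcal L_t)\mathcal L_s^{-1}$ shows that $\mathcal L_t^{-1}y_t$ is continuous, and then that it is differentiable, with derivative $\mathcal L_t^{-1}(\dot y_t-\dot{\mathcal L}_t\mathcal L_t^{-1}y_t)$. By induction it is smooth.

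The first assertion now follows from $\Pi_t=\id-\db^*N_t\db$. The second follows from $K_t(\cdot,w)=\Pi_tf_w$, where $f_w$ is a radial bump function of integral one centered at $w$.

\section{Real analytic dependence of the Bergman kernel}\label{app:analytic}

Here we prove Proposition~\ref{prop:kernel}$(b)$. We identify the domains in a way that preserves the contact structure of the boundary. The forms $Q_t$ then become bounded forms on a single Hilbert space. Let $t$ vary near $0\in\Rb^m$, write $\Omega=\Omega_0$, and fix a compact set $E\subset\Omega$.

\subsection*{Step 1: Identifying the domains}
Identify $\partial\Omega_t$ with $\partial\Omega$ along normal lines, and apply Gray's stability theorem~\cite{Gr} along the segments from $0$ to $t$. Its proof integrates a vector field which is real analytic in all variables. We obtain diffeomorphisms $\varphi_t:\partial\Omega\to\partial\Omega_t$, real analytic in $(x,t)$, with $\varphi_0=\id$ and $\varphi_t^*\partial\rho_t=\lambda_t\partial\rho_0$ on $T\partial\Omega$, where $\lambda_t>0$. (For $d=1$ any identification has this property.) With $\mathbf n_t$ the outer unit normal, extend $\varphi_t$ to a collar by
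$$
\Psi_t\big(x+\sigma\mathbf n_0(x)\big)=\varphi_t(x)+\sigma\,\frac{\lambda_t(x)|\nabla\rho_0(x)|}{|\nabla\rho_t(\varphi_t(x))|}\,\mathbf n_t(\varphi_t(x)).
$$
Let $\chi$ be a smooth cutoff function supported in the collar, equal to $1$ near $\partial\Omega$ and to $0$ near $E$. For small $t$, the map $\Phi_t=\id+\chi(\Psi_t-\id)$ is a diffeomorphism $\overline\Omega\to\overline{\Omega_t}$. It is real analytic in $t$ with values in each space $C^k(\overline\Omega)$. By construction, as covectors on $\Cb^d$,
\begin{equation}\label{eq:contact}
\Phi_t^*\partial\rho_t=\lambda_t\,\partial\rho_0\quad\text{at points of }\partial\Omega .
\end{equation}

\subsection*{Step 2: A maximal estimate}
For $f\in C^\infty(\overline\Omega)$ put
$$
[f]^2=\norm f^2+\sum_k\norm{\partial f/\partial\bar z_k}^2+\norm f^2_{L^2(\partial\Omega)}.
$$
We recall the proof of the following standard estimate. If $W$ is a smooth complex vector field with $\partial\rho_0(W)=0$ on $\partial\Omega$, then
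\begin{equation}\label{eq:maximal}
\norm{Wf}\le C\norm W_{C^2}[f].
\end{equation}
We may assume that $\norm W_{C^2}=1$ and that $W$ has type $(1,0)$. Then $W$ and $\overline W$ are tangent to the boundary, and two integrations by parts give
$$
\norm{Wf}^2=\norm{\overline Wf}^2+([W,\overline W]f,f)+O\big((\norm{Wf}+\norm{\overline Wf})\norm f\big).
$$
For any vector field $V$ we have $(Vf,f)=O([f]^2)$. This is clear for the $(0,1)$ part of $V$, and follows from one integration by parts for the $(1,0)$ part. This proves \eqref{eq:maximal}.

\subsection*{Step 3: A fixed Hilbert space}
Identify $(0,1)$-forms with $\Cb^d$-valued functions. Let $\mathcal D_t$ be the space of those $\alpha$ that are smooth on $\overline{\Omega_t}$ with $\sum_j\alpha_j\,\partial\rho_t/\partial z_j=0$ on the boundary. It is dense in the domain of $Q_t$, and on it the Morrey--Kohn identity reads \cite[Section 4.3]{CS}
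\begin{equation}\label{eq:MK}
Q_t(\alpha,\alpha)=\sum_{j,k}\int_{\Omega_t}\Big|\frac{\partial\alpha_j}{\partial\bar z_k}\Big|^2+\int_{\partial\Omega_t}\sum_{j,k}(\rho_t)_{j\bar k}\,\alpha_j\bar\alpha_k\,\frac{dS}{|\nabla\rho_t|}.
\end{equation}
By strong pseudoconvexity and H\"ormander's estimate $\norm\alpha^2\le CQ_0(\alpha,\alpha)$, the form $Q_0$ is equivalent to $\sum_j[\alpha_j]^2$ on $\mathcal D_0$. Let $\mathcal H$ be the completion of $\mathcal D_0$ under $Q_0$.

Put $b_t=(\partial\rho_t/\partial z_j)_j\circ\Phi_t$, and define, with the bilinear dot product,
$$
A_t\alpha=\alpha-\chi\,\frac{(b_t-b_0)\cdot\alpha}{b_t\cdot\bar b_0}\,\bar b_0,\qquad R_t\alpha=(A_t\alpha)\circ\Phi_t^{-1}.
$$
Then $b_t\cdot A_t\alpha=b_0\cdot\alpha$ on $\partial\Omega$, so $R_t$ maps $\mathcal D_0$ bijectively onto $\mathcal D_t$. Also $R_t\alpha=\alpha$ near $E$.

By \eqref{eq:contact}, the vector fields $\Phi_t^*(\partial/\partial\bar z_k)$ satisfy the hypothesis of \eqref{eq:maximal}. They are real analytic in $t$ with values in $C^2(\overline\Omega)$, as are $A_t$ and the other coefficients obtained by pulling back \eqref{eq:MK}. Hence
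$$
Q_t(R_t\alpha,R_t\beta)=Q_0(B_t\alpha,\beta),
$$
where $B_t$ is a real analytic family of bounded operators on $\mathcal H$ with $B_0=\id$. For small $t$, the inverse $B_t^{-1}$ exists and is real analytic, and $R_t$ extends to an isomorphism from $\mathcal H$ onto the domain of $Q_t$.

\subsection*{Step 4: Finishing the proof}
Let $j:\mathcal H\to L^2$ be the inclusion. For $\alpha,\beta$ supported in $E$, the variational characterization of $N_t$ gives $N_t\alpha=R_tB_t^{-1}j^*\alpha$, and hence $(N_t\alpha,\beta)=(jB_t^{-1}j^*\alpha,\beta)$. Let $z,w$ range over a compact subset of the interior of $E$, and let $f_z,f_w$ be radial bump functions of integral one and of a fixed small radius. Then
$$
K_t(z,w)=(\Pi_tf_w,f_z)=(f_w,f_z)-\big(jB_t^{-1}j^*\db f_w,\db f_z\big).
$$
So $K_t(z,w)$ is a power series in $t$ which converges uniformly in $(z,w)$ for small complex $t$. Its coefficients are locally uniform limits of difference quotients of $K_t$, and so they are holomorphic in $(z,\bar w)$. Therefore $K_t(z,w)$ is real analytic in $(z,w,t)$.\qed

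\end{document}
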